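\documentclass[fleqn,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Bright ghost images of hyper-entanglement\\ from Hardy's paradox with two settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Hardy-type ghost imaging, three dark images force a fourth to be dark in every local theory, yet quantum mechanics lights it up. With polarization encoding, the fourth image receives at most about $9\%$ of the photon pairs. We keep the four channels and the two settings per photon, and encode them in a finite projective plane. Three images remain exactly dark, while the fourth receives $25/48$ of the pairs in local dimension $21$ and all but $O(d^{-1/4})$ of them in dimension $d$. Earlier two-setting constructions miss a fraction of about $d^{-0.14}$. A bound valid for every two-setting paradox shows that $25/48$ lies within $1/80$ of the optimum in dimension $21$ and requires Schmidt number at least $20$. The images can therefore certify entanglement beyond the capacity of either encoding degree of freedom. For the standard paradox with ordered outcomes, whose success probability was thought not to exceed $1/2$, we prove that the optimum is $1-(\pi^4+o(1))/\ln^2 d$. All results are analytical.
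\end{abstract}

\noindent\textbf{Teaser:} With two settings per photon, a ghost image that local theories forbid can hold most of the detected pairs.

\section*{Introduction}
Ghost imaging forms a picture from the correlations between two photons, only one of which meets the object \cite{pittman}. It also offers a way of looking at the correlations themselves. Moreau {\it et al.} recorded the violation of a Bell inequality in images \cite{moreau}, and related experiments have used a quantum memory \cite{mazelanik} and a metasurface \cite{li}. Zhang {\it et al.} \cite{zhang} arranged four imaging channels according to Hardy's paradox \cite{hardy}, using photons hyper-entangled in polarization and spatial mode. When three of the channels are dark, any picture in the fourth contradicts locality. However, that picture is faint: two-outcome measurements can send at most $(5\sqrt5-11)/2\approx0.09$ of the pairs into it, whatever the state \cite{rabelo}. Moreover, the idler's spatial mode is measured only in the pixel basis. Dephasing it in that basis removes the spatial entanglement and changes none of the images, so they certify one entangled qubit pair only.

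Stronger paradoxes are known. Ladder proofs \cite{boschi,meng,kschen} and all-versus-nothing proofs \cite{cabello,cinelli} use additional settings, and hence additional channels. With two settings, Chen {\it et al.} introduced a paradox based on the order of $d$ outcomes \cite{chen}. They reached $0.242$ for $d=7$ and $0.417$ for $d=28000$, concluded from their numerical data that $1/2$ cannot be exceeded, and asked whether it is the limit. Zohren {\it et al.} showed that the associated Bell expression \cite{cglmp,zg} tends to its algebraic maximum, but gave no rate and did not impose Hardy's three zeros \cite{zrgw}. Man\v{c}inska and Vidick ran Hardy's test on many qubit pairs at once \cite{mv}. This succeeds with probability about $1-d^{-0.136}$ in dimension $d$, and the same idea applied to the states of Chen {\it et al.} gives the exponent $0.142$. To our knowledge, these are the strongest two-setting paradoxes so far.

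Here we construct a two-setting paradox with exponent $1/4$, which passes $1/2$ already in dimension $21$. We then bound the brightness of the fourth image for every possible two-setting paradox. The bound shows that our smallest example is nearly optimal, and turns its images into a witness of hyper-entanglement, in the spirit of earlier dimension tests with Bell inequalities \cite{zeitler}. Finally, we answer the question of Chen {\it et al.}: the limit is $1$, and we determine the exact rate of approach.

\section*{Results}
\subsection*{Theoretical analysis}
Following Ref.~\cite{zhang}, we take a state $|\Psi\rangle=|\Psi\rangle_{spa}\otimes|\Phi\rangle$. The spatial factor conveys the picture. The factor $|\Phi\rangle\in\mathbb C^d\otimes\mathbb C^d$ encodes the channels in other degrees of freedom, such as time and frequency bins. On this factor Alice measures $A_0$ or $A_1$, with the object and bucket detection in her arm. Bob measures $B_0$ or $B_1$, and also records a pixel. All measurements have finitely many outcomes.

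A channel is a set of outcome pairs. Channels $1,2,3,4$ belong to the settings $(A_0,B_0)$, $(A_0,B_1)$, $(A_1,B_0)$, $(A_1,B_1)$, and have probabilities $P_1,\dots,P_4$. They form a \emph{two-setting Hardy paradox} if every assignment of values to $A_0,A_1,B_0,B_1$ that falls in channel 4 also falls in channel 1, 2 or 3. Local theories then obey
\begin{equation}
S=P_4-P_1-P_2-P_3\le0 .
\end{equation}
Since the state factorizes, the image in channel $m$ is $I_m=P_mI_0$ at every pixel, where $I_0$ is the ghost image formed from all coincidences. The task is to make $P_4$ large while $P_1=P_2=P_3=0$.

Let $n\ge2$ be a power of two, and put $d_\pm=n^2\pm n+1$. The projective plane over the field with $n^2$ elements has $d=d_+d_-=n^4+n^2+1$ points, which label our basis states $|i\rangle$. The plane contains sets, called maximal arcs, that every line meets in either $0$ or $n$ points \cite{denniston}. With $|u\rangle=d^{-1/2}\sum_i|i\rangle$, we choose the normalized state
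\begin{equation}
|\Phi\rangle=\frac{1}{n\sqrt{d_+}}\Big[\sum_i|i\rangle|i\rangle-(1+n^{3/2})|u\rangle|u\rangle\Big].
\label{state}
\end{equation}
The outcome of $A_0$ is an arc $K$, and that of $B_0$ is a line $L$. The outcome of $A_1$ is a point $i$ or is inconclusive, and that of $B_1$ is a point $j$. The four channels collect the events
\begin{equation}
\text{(1) } K\cap L\ne\emptyset,\qquad \text{(2) } j\notin K,\qquad \text{(3) } i\notin L,\qquad \text{(4) } i=j .
\label{channels}
\end{equation}
Inconclusive events belong to no channel, but they are counted in the normalization. If the first three images are dark, a local theory puts Alice's point on the line and Bob's point on the arc, and keeps the line away from the arc. The two points can then never coincide. Quantum mechanically they coincide most of the time, as we now state.

\subsection*{Predicted results}
\textbf{Brightness of the fourth image.} For the state (\ref{state}) and the measurements given in Materials and Methods,
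\begin{equation}
P_1=P_2=P_3=0,\qquad P_4=\frac{(n-1)^2(n^2+1)^2}{n^4(n^2-n+1)}>1-\frac1n .
\label{main}
\end{equation}
In an arbitrary dimension $d$, the largest admissible $n$ thus gives $P_4=1-O(d^{-1/4})$. Table~\ref{tab} compares the first three cases with earlier work. The gain is the same at each pixel. In the ideal case, a pixel shows a nonlocal event with probability above $99\%$ after $7$ coincidences in the fourth setting when $d=21$, whereas polarization encoding needs $49$.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
Local dimension $d$ & $21$ & $273$ & $4161$\\
\hline
Two outcomes \cite{zhang,hardy,rabelo} & $0.090$ & $0.090$ & $0.090$\\
$\lfloor\log_2d\rfloor$ qubit pairs \cite{mv} & $0.315$ & $0.530$ & $0.678$\\
Envelope $1-d^{-0.143}$ & $0.353$ & $0.552$ & $0.696$\\
Eq.~(\ref{main}) & $0.521$ & $0.782$ & $0.887$\\
\hline
\end{tabular}
\caption{Fraction of the pairs in the fourth image when the other three are dark. The envelope lies above all values reported in Ref.~\cite{chen} and all parallel combinations of them.}
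\label{tab}
\end{table}

\noindent\textbf{Evidence of hyper-entanglement.} A state has Schmidt number at most $r$ if it is a mixture of pure states of Schmidt rank at most $r$. For every such state, every choice of measurements and every two-setting Hardy paradox,
\begin{equation}
\sqrt{1-P_4}+r\sum_{m=1}^3\sqrt{P_m}\ge\sqrt{F_r},\qquad
F_r=\min_{x\ge1}\frac{(x^2+r-1)^2}{(x+r-1)(x^3+r-1)}\ge\frac1{\sqrt r}.
\label{bound}
\end{equation}
Three dark images therefore imply $P_4\le1-F_r$. In particular they imply
\begin{equation}
P_4<\tfrac{8}{15}\quad\text{for } r\le21,\qquad\qquad P_4<\tfrac{25}{48}\quad\text{for } r\le19 .
\label{numbers}
\end{equation}
By the first inequality, no two-setting paradox in dimension $21$ exceeds our value $25/48$ by as much as $1/80$. By the second, our ideal images require Schmidt number at least $20$. Suppose that the $21$ levels consist of seven time bins and three frequency bins, and that the analysers act on these alone. An entangled state of one degree of freedom, combined with a separable state of the other, has Schmidt number at most $7$. Neither such states nor their mixtures can produce the images.

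\medskip
\noindent\textbf{Channels defined by order.} The paradox of Chen {\it et al.} uses integer outcomes and the channels
\begin{equation}
\text{(1) } B_0<A_0,\qquad \text{(2) } A_0<B_1,\qquad \text{(3) } A_1<B_0,\qquad \text{(4) } A_1<B_1 .
\label{order}
\end{equation}
It suits a triggered camera, since with time bins each channel depends only on which photon arrives first. For Schmidt number at most $d$ and any number of outcomes, we prove that
\begin{equation}
\Theta:=\sqrt{P_1}+\sqrt{P_2}+\sqrt{P_3}+\sqrt{1-P_4}\ \ge\ \frac{\pi^2-o(1)}{\ln d},
\label{theta}
\end{equation}
where $o(1)$ depends on $d$ alone. Explicit states with projective $d$-outcome measurements attain this bound asymptotically. As a result, in local dimension $d$,
\begin{equation}
\max_{P_1=P_2=P_3=0}P_4=1-\frac{\pi^4+o(1)}{\ln^2d},\qquad\qquad
\max S=1-\frac{\pi^4+o(1)}{4\ln^2d}.
\label{rates}
\end{equation}
The first formula removes the proposed barrier at $1/2$. The second gives the rate, optimized over all measurements, for the limit of Zohren {\it et al.} \cite{zrgw}. Comparison with Eq.~(\ref{main}) shows the cost of ordered channels. To miss only a fraction $\epsilon$ of the pairs they need dimension $\exp[(\pi^2+o(1))/\sqrt\epsilon]$, whereas the channels (\ref{channels}) need $O(\epsilon^{-4})$.

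\subsection*{Conclusion}
The forbidden image of a four-channel Hardy experiment can be nearly as bright as the full ghost image, and its brightness bounds the entanglement dimension of the encoding state from below. The case $d=21$ is the natural candidate for an experiment; it requires a generalized measurement with $56$ outcomes. Our predictions concern ideal devices and, as usual in coincidence imaging, assume fair sampling. The dimension certificate (\ref{bound}) tolerates only a small background in the dark channels. It also remains open where the best exponent lies between our construction, $1/4$, and our bound, $1/2$.

\section*{Materials and Methods}
\subsection*{Construction of the measurements}
We use Denniston's theorem \cite{denniston}: if $q$ is a power of two and $n>1$ divides $q$, the projective plane over $\mathbb F_q$ contains a set of $(n-1)q+n$ points that every line meets in $0$ or $n$ points. For $q=n^2$ this set has $nd_-$ points, and a line has $n^2+1$. Our arcs are the images of one such set under $\mathrm{PSL}(3,q)$. For $n=2$ they are $56$ sets of six points.

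Let $\Pi_\perp=1-|u\rangle\langle u|$. For a set $X$ of points put $|\tilde X\rangle=\Pi_\perp\sum_{i\in X}|i\rangle$, so that $\langle\tilde X|\tilde Y\rangle=|X\cap Y|-|X||Y|/d$. The group is transitive on ordered pairs of distinct points. Hence, if $X$ runs uniformly over the arcs or over the lines, the mean of $|\tilde X\rangle$ is zero. The mean of $|\tilde X\rangle\langle\tilde X|$ has constant diagonal and constant off-diagonal entries and annihilates $|u\rangle$, so it equals $c\,\Pi_\perp$. Its trace gives $c=|X|(d-|X|)/[d(d-1)]$. Since $d-1=n^2(n^2+1)$, we find $c=d_-^2/(nd)$ for arcs and $c=n^2/d$ for lines. Define
\begin{equation}
\begin{aligned}
|A_0,K\rangle&=|\tilde K\rangle+\frac{d_-}{\sqrt{nd}}|u\rangle, &\qquad |B_0,L\rangle&=|\tilde L\rangle+\frac{n}{\sqrt d}|u\rangle,\\
|A_1,i\rangle&=\Pi_\perp|i\rangle-\frac{t}{\sqrt d}|u\rangle, & |B_1,j\rangle&=\Pi_\perp|j\rangle-\frac{1}{\sqrt d}|u\rangle,
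\end{aligned}
\end{equation}
where $t=(n^2+1)n^{-5/2}<1$. The mean of $|A_0,K\rangle\langle A_0,K|$ is $c$ times the identity, so these operators form a measurement after a common rescaling. The same holds for $B_0$. The operators $|B_1,j\rangle\langle B_1,j|$ sum to the identity. Those of $A_1$ sum to $\Pi_\perp+t^2|u\rangle\langle u|$, and the remainder $(1-t^2)|u\rangle\langle u|$ is the inconclusive outcome.

For real $\alpha,\beta$, the overlap of $n\sqrt{d_+}\,|\Phi\rangle$ with $(|\tilde X\rangle+\alpha|u\rangle)\otimes(|\tilde Y\rangle+\beta|u\rangle)$ is $|X\cap Y|-|X||Y|/d-n^{3/2}\alpha\beta$. For the four pairs of settings this gives
\begin{align*}
(K,L):&\quad |K\cap L|-\frac{nd_-(n^2+1)}{d}-\frac{n^2d_-}{d}=|K\cap L|-n,\\
(K,j):&\quad |K\cap\{j\}|-\frac{nd_-}{d}+\frac{nd_-}{d}=|K\cap\{j\}|,\\
(i,L):&\quad |\{i\}\cap L|-\frac{n^2+1}{d}+\frac{n^{5/2}t}{d}=|\{i\}\cap L|,\\
(i,i):&\quad 1-\frac1d-\frac{n^2+1}{nd}=\frac{(n-1)(n^2+1)}{nd_-}.
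\end{align*}
An arc and a line that meet do so in $n$ points. The first three overlaps therefore vanish on channels 1, 2 and 3. Squaring the fourth, multiplying by $d$ and dividing by $n^2d_+$ gives the value in Eq.~(\ref{main}). It exceeds $1-1/n$ by $(n-1)(n^3-2n^2+n-1)/(n^4d_-)>0$.

\subsection*{Calculation of the Schmidt-number bound}
The left sides of Eqs.~(\ref{bound}) and (\ref{theta}) are concave in the state. It therefore suffices to prove both for a pure state $|\psi\rangle$, with Schmidt probabilities $\lambda_1\ge\dots\ge\lambda_r\ge0$. After restriction to the local supports and a Naimark dilation, the measurements are projective on finite-dimensional spaces, and the $\lambda_j$ are unchanged. Let $\Pi^x_a$ and $Q^y_b$ be the projectors of $A_x$ and $B_y$. Put $\epsilon_m=P_m$ for $m\le3$ and $\epsilon_4=1-P_4$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

Let $H$ be the coefficient matrix of $|\psi\rangle$. For $m\le3$, let $X_m$ be the sum of $\Pi^x_aH(Q^y_b)^T$ over the pairs $(a,b)$ outside channel $m$, at the settings of that channel. Let $X_4$ be the corresponding sum over the pairs inside channel 4. Then $\|H-X_m\|_2=\sqrt{\epsilon_m}$ and $\|X_m\|_2\le1$. By orthogonality of the projectors, $\Tr(X_4^\dagger X_3X_1^\dagger X_2)$ is a sum over assignments that fall in channel 4 and in no other channel. There are none, so this trace vanishes.

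Put $Y=HH^\dagger H$. Replacing one factor at a time gives $\|Y-X_3X_1^\dagger X_2\|_2\le\sum_{m\le3}\sqrt{\epsilon_m}$. Consequently
\[
\sum_j\lambda_j^2=\Tr\big[(H-X_4)^\dagger Y\big]+\Tr\big[X_4^\dagger(Y-X_3X_1^\dagger X_2)\big]
\le\sqrt{\epsilon_4}\Big(\sum_j\lambda_j^3\Big)^{1/2}+\sum_{m\le3}\sqrt{\epsilon_m}.
\]
Since $\sum\lambda_j^3\ge r^{-2}$, it remains to show that $(\sum\lambda_j^2)^2/\sum\lambda_j^3\ge F_r$. This follows from the classical bound on skewness \cite{wilkins}, which we rederive for $r\ge2$. Choose a probability vector $(\alpha,\beta,\dots,\beta)$ of length $r$, with $\alpha\ge\beta$ and the same sum of squares as $\lambda$. The inequality $\lambda_1^2+(1-\lambda_1)^2/(r-1)\le\sum\lambda_j^2$ gives $\lambda_1\le\alpha$, whence $\sum_j(\lambda_j-\alpha)(\lambda_j-\beta)^2\le0$. The same sum vanishes for the chosen vector, so $\sum\lambda_j^3\le\alpha^3+(r-1)\beta^3$. Setting $x=\alpha/\beta$ proves the claim; if $\beta=0$ or $r=1$ the ratio is $1\ge F_r$. Finally, $F_r\ge r^{-1/2}$ because every probability vector of length $r$ obeys $\sum\lambda_j^3\le(\sum\lambda_j^2)^{3/2}$ and $\sum\lambda_j^2\ge1/r$.

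Equation~(\ref{numbers}) amounts to $F_{21}>7/15$ and $F_{19}>23/48$. These follow from the identities
\begin{align*}
15(x^2+20)^2-7(x+20)(x^3+20)&=2(2x^2-17.5x-8)^2+(51.5x^2-700x+3072),\\
48(x^2+18)^2-23(x+18)(x^3+18)&=(5x^2-41.4x-25)^2+(264.04x^2-2484x+7475),
\end{align*}
in which both final quadratics have negative discriminant.

\subsection*{Calculation of the bound for ordered channels}
We keep the preceding notation, with $r=d$. For an operator $M$ on Alice's space, write $M=M_++M_-$, where $M_+=\sum_{a\le a'}\Pi^0_aM\Pi^1_{a'}$. Let $E_m$ project onto the event of probability $\epsilon_m$ for the channels (\ref{order}). The chain $a\le b\le a'$ excludes $a>a'$, and the chain $a'<b\le a$ excludes $a\le a'$. Hence
\[
(1-E_1)M_-(1-E_3)=0,\qquad (1-E_2)M_+(1-E_4)=0 .
\]
Expanding these identities and applying the Cauchy--Schwarz inequality gives
\begin{equation}
|\langle\psi|M|\psi\rangle|\le\Theta\max_\pm\big\{\|M_\pm\psi\|,\|M_\pm^\dagger\psi\|\big\}+\Theta^2\max_\pm\|M_\pm\| .
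\label{cs}
\end{equation}

Let $s_k$ denote the $k$th largest singular value, and $\|\cdot\|_{(k)}=s_1+\dots+s_k$. We claim that a projector $J$ of rank at most $l$ obeys
\begin{equation}
\|J_\pm\|_{(k)}\le\frac k\pi\Big(\ln\frac lk+5\Big)\qquad(k\le l).
\label{trunc}
\end{equation}
Estimates of this kind, and the use of determinants to prove them, come from the theory of Volterra operators \cite{gk,stz}. We give a proof because the factor $1/\pi$ matters.

For some partial isometry $W$ of rank $k$ we have $\|J_\pm\|_{(k)}=|\Tr W^\dagger J_\pm|=|\Tr (W_\pm)^\dagger J|\le\|W_\pm\|_{(l)}$. On two copies of Alice's space, consider the rank-$k$ projector
\[
N=\frac12\begin{pmatrix}WW^\dagger&W\\W^\dagger&W^\dagger W\end{pmatrix}.
\]
Take an eigenbasis of $A_0$ in the first copy and one of $A_1$ in the second. Order their union by outcome, with the first copy ahead in ties, and set $Z_{ij}=\operatorname{sgn}(j-i)N_{ij}$. Then $Z$ is anti-Hermitian, $\|Z\|_2^2\le k$, and its block between the two copies is $(W_+-W_-)/2$. The block off-diagonal part of $Z$ is $(Z-\sigma Z\sigma)/2$ with $\sigma=1\oplus(-1)$, and it has each singular value of that block twice. Thus $\|W_+-W_-\|_{(l)}\le\|Z\|_{(2l)}$.

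For $t>0$ and $\tau\ge0$, the matrix $1+\tau N+tZ$ and its inverse have positive Hermitian parts. The $\tau$-derivative of $\ln|\det(1+\tau N+tZ)|$, which equals $\Re\Tr N(1+\tau N+tZ)^{-1}$, is therefore nonnegative. At $\tau=t$ the matrix is triangular, with determinant $\prod_i(1+tN_{ii})\le e^{tk}$. Comparison with $\tau=0$ gives $\sum_j\ln(1+t^2s_j^2)\le2tk$, where $s_j=s_j(Z)$.

Now sum the identity $\pi s_j=\int_0^\infty\ln(1+t^2s_j^2)\,t^{-2}dt$ over $j\le2l$, and split the integral at $2$ and at $t_1=2l/k$. The first part is at most $2\|Z\|_2^2\le2k$. The second is at most $2k\ln(l/k)$. In the third, the bound $\ln(1+t^2s_j^2)\le\ln(1+t_1^2s_j^2)+2\ln(t/t_1)$ gives at most $4k$. Hence $\|W_\pm\|_{(l)}\le k/2+(k/\pi)[\ln(l/k)+3]$, which proves Eq.~(\ref{trunc}).

Fix $0<\varphi<\pi/2$, and put $\kappa=\varphi/\ln d$ and $\mu_j=\sec^2[\kappa\ln(d/j)]$ for $j\le d$, with $\mu_{d+1}=0$. Choose $M=\sum_j\mu_j|j\rangle\langle j|$ in Alice's Schmidt basis. This is a combination of projectors of ranks $l=1,\dots,d$ with weights $\mu_l-\mu_{l+1}\ge0$. Apply Eq.~(\ref{trunc}) to each, with $l$ replaced by $\max(k,l)$. Using $s_k\le\|\cdot\|_{(k)}/k$ and summing by parts, we obtain
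\[
\pi s_k(M_\pm)\le5\mu_1+\sum_{l=k+1}^d\mu_l\ln\frac{l}{l-1}\le5\mu_1+\frac{\tan[\kappa\ln(d/k)]}{\kappa}\qquad(k\le d).
\]
The last step bounds the sum by $\int_k^d\sec^2[\kappa\ln(d/x)]\,dx/x$.

Let $y^2=\sum_j\lambda_j\tan^2[\kappa\ln(d/j)]$, so that $\langle\psi|M|\psi\rangle=1+y^2$. By von Neumann's trace inequality, $\|M_\pm\psi\|^2$ and $\|M_\pm^\dagger\psi\|^2$ are at most $\sum_k\lambda_ks_k(M_\pm)^2$. Equation~(\ref{cs}) becomes
\[
1+y^2\le\frac\Theta\pi\Big(\frac y\kappa+5\sec^2\varphi\Big)+\frac{\Theta^2}{\pi}\Big(\frac{\tan\varphi}{\kappa}+5\sec^2\varphi\Big).
\]
If $\Theta\le2\pi\kappa$, division by $1+y^2\ge\max(1,2y)$ gives $1\le\Theta/(2\pi\kappa)+O(\kappa)$, with a constant depending only on $\varphi$. In all cases, then, $\Theta\ln d\ge2\pi\varphi-o(1)$. Letting $\varphi\to\pi/2$ proves Eq.~(\ref{theta}). The upper bounds in Eq.~(\ref{rates}) follow, because $1-P_4=\Theta^2$ when three images are dark, and $1-S=\sum_m\epsilon_m\ge\Theta^2/4$ in general.

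\subsection*{Construction of the states for ordered channels}
\textbf{Reduction to Fourier series.} For a function $p=\sum_jp_jz^j$ on the unit circle, put $\|p\|^2=\sum_j|p_j|^2$. Let $\mathsf L(p)$ be the doubly infinite matrix with entries $p_{b-a}$, and $\mathsf T(p)$ its restriction to $1\le a,b\le d$. Set $\eta=(\ln d)^5/d$ and $w=\lceil d/\ln^3d\rceil$. We call a quantity negligible if it decays faster than every power of $d$, as $e^{-\eta w}$ does.

Let $f$ be analytic on $|z|\le e^\eta$, with $f(0)>0$ and $1/d\le|f|\le d$ there. Let $h$ be analytic and bounded by $d$ on $e^{-\eta}\le|z|\le e^\eta$, with $\|h\|\ge1$. The matrix $G=\mathsf T(f)$ is upper triangular, with inverse $\mathsf T(1/f)$. Let $U$ and $V$ be the unique unitaries for which $UG$ and $GV$ are lower triangular with positive diagonal. We take the state with coefficient matrix proportional to $\mathsf T(h)$, and the projective measurements for which settings $(A_x,B_y)$ have the amplitude matrix $U^x\mathsf T(h)V^y$. With $v=\bar f/f$ on the circle, we claim that for every set $D$ of integers
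\begin{equation}
P(B_y-A_x\in D)=\frac{1}{\|h\|^2}\sum_{j\in D}\big|(v^{x+y}h)_j\big|^2+O(\ln^{-3}d).
\label{fourier}
\end{equation}

By Cauchy's estimates, the $j$th Fourier coefficient of each of $f$, $1/f$, $v$ and $v^{x+y}h$ is at most $d^5e^{-\eta|j|}$ in modulus. For $w<a\le d-w$, row $a$ of $G^\dagger G^{-1}$ and row $a$ of $G^{-1}G^\dagger$, padded with zeros, therefore differ negligibly from row $a$ of $\mathsf L(v)$. The latter is a unit vector, since $|v|=1$. Now $G^\dagger G^{-1}U^\dagger=G^\dagger(UG)^{-1}$ is lower triangular with positive diagonal, while $G^{-1}G^\dagger U^\dagger=G^{-1}(UG)^\dagger$ is upper triangular. Their $a$th rows differ negligibly, so both are negligibly far from the $a$th coordinate vector. Thus row $a$ of $U$ differs negligibly from row $a$ of $\mathsf L(v)$. Reflection in the antidiagonal fixes $G$ and takes $U$ to $V$, so the same holds for the columns of $V$.

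For $w<a,b\le d-w$, the $(a,b)$ entry of $U^x\mathsf T(h)V^y$ is consequently $(v^{x+y}h)_{b-a}$, up to a negligible error. Each difference $j$ with $|j|\le w$ occurs at least $d-3w$ times in this range, and $\|\mathsf T(h)\|_2^2\le d\|h\|^2$. This gives the lower bound in Eq.~(\ref{fourier}). The same bound for the complement of $D$ gives the upper bound.

\medskip
\noindent\textbf{Choice of the waveform.} Put $\gamma=3\eta$, $\Lambda=\ln(1/\gamma)\sim\ln d$ and $\kappa=\pi/(2\Lambda+4)$. Define
\[
\zeta=1-(1-\gamma)z,\qquad g=\cos(\kappa\ln\zeta).
\]
We shall use the envelope $\zeta^{-1/2}$, which mirrors the inverse-square-root profile of the states in Ref.~\cite{zrgw}; the factor $g$ supplies the optimal cutoff. On $|z|\le e^\eta$ and for large $d$, we have $\Re\zeta\ge\eta$ and $|\zeta|\le2$. Hence $2\ge|g|\ge\cos[\kappa(\Lambda+\ln3)]\ge\kappa/2$, and the functions used below satisfy the hypotheses of Eq.~(\ref{fourier}).

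On the circle $z=e^{i\theta}$ we have $|\zeta|^2=\gamma^2+4(1-\gamma)\sin^2(\theta/2)$. Thus $|\zeta|$ is within constant factors of $\max(\gamma,|\theta|)$, and $|\zeta|/|\theta|=1+O(\gamma+\theta^2+\gamma^2/\theta^2)$ for $\gamma\le|\theta|\le1$. Replacing $|\zeta|$ by $|\theta|$ in this range, and dropping the other angles, gives
\[
\int_{-\pi}^{\pi}\frac{d\theta}{|\zeta|}=2\Lambda+O(1),\qquad
\int_{-\pi}^{\pi}\cos(2\kappa\ln|\zeta|)\frac{d\theta}{|\zeta|}=\frac{\sin2\kappa\Lambda}{\kappa}+O(1)=O(1).
\]
We also have $\Re g=\cos(\kappa\ln|\zeta|)\cosh(\kappa\arg\zeta)$ and $|\Im g|\le|\sin(\kappa\ln|\zeta|)|\sinh(\pi\kappa/2)$. Therefore
\begin{equation}
\|\zeta^{-1/2}\Re g\|^2\sim\frac{\Lambda}{2\pi},\qquad
\frac{\|\zeta^{-1/2}\Im g\|}{\|\zeta^{-1/2}\Re g\|}\le\frac{\pi\kappa}{2}(1+o(1))=\frac{\pi^2+o(1)}{4\ln d}.
\label{ratio}
\end{equation}
The phase $R=-z\bar\zeta/\zeta$ obeys $R-1=-\gamma(1+z)/\zeta$. Since $\cos(\kappa\ln|\zeta|)=\sin[\kappa(2+\ln(|\zeta|/\gamma))]$, we have $|g|\le\kappa[4+\ln(|\zeta|/\gamma)]$. Rescaling $\theta$ by $\gamma$ then shows that
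\begin{equation}
\|\zeta^{-1/2}(R-1)g\|^2\le\frac{2\kappa^2}{\pi}\int_{-\pi}^{\pi}\frac{\gamma^2[4+\ln(|\zeta|/\gamma)]^2}{|\zeta|^3}\,d\theta=O(\kappa^2)=o(\kappa^2\Lambda).
\label{rest}
\end{equation}

\noindent\textbf{Three dark images.} Take $h=f=\zeta^{-1/2}g$. Then $\mathsf T(h)=G$ is upper triangular, while $UG$ and $GV$ are lower triangular. Hence $P_1=P_2=P_3=0$ exactly. The function $zh$ has only positive frequencies, so the part of $v^2h$ with frequencies $j\le0$ has norm at most $\|v^2h+zh\|$. Pointwise,
\[
|v^2h+zh|=\frac{|\bar g^2-Rg^2|}{|\zeta|^{1/2}|g|}\le|\zeta|^{-1/2}\big(4|\Im g|+|R-1||g|\big).
\]
Equations~(\ref{fourier})--(\ref{rest}) give $1-P_4\le(\pi^4+o(1))/\ln^2d$. This completes the first formula of Eq.~(\ref{rates}).

\medskip
\noindent\textbf{Largest value of $S$.} Take $f=\zeta^{-1/2}$ and $h=f(z)[g(z)+g(1/z)]/2$, which equals $f\Re g$ on the circle. The functions $fg$, $\overline{fg}$ and $zfg$ have only frequencies $j\ge0$, $j\le0$ and $j>0$, respectively. Since $vh=\bar f\Re g$ and $v^2h=-zf\Re g/R$, we have
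\[
|h-fg|=|vh-\overline{fg}|=|f||\Im g|,\qquad |v^2h+zfg|\le|f|\big(|\Im g|+|R-1||g|\big).
\]
By Eqs.~(\ref{fourier})--(\ref{rest}), each of $\epsilon_1,\dots,\epsilon_4$ is at most $(\pi^4+o(1))/(16\ln^2d)$. Their sum is $1-S$, which completes the second formula of Eq.~(\ref{rates}).

\begin{thebibliography}{99}
\bibitem{pittman} T. B. Pittman, Y. H. Shih, D. V. Strekalov and A. V. Sergienko, Phys. Rev. A \textbf{52}, R3429 (1995).
\bibitem{moreau} P.-A. Moreau {\it et al.}, Sci. Adv. \textbf{5}, eaaw2563 (2019).
\bibitem{mazelanik} M. Mazelanik {\it et al.}, Real-time ghost imaging of Bell-nonlocal entanglement between a photon and a quantum memory, arXiv:2102.11805.
\bibitem{li} J. Li {\it et al.}, Spatial nonlocality imaging via metasurface, arXiv:2607.17618.
\bibitem{zhang} W. Zhang, X. Qiu, D. Zhang and L. Chen, Imaging hyper-entanglement based on the Hardy-type nonlocality paradox, arXiv:2112.08868.
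\bibitem{hardy} L. Hardy, Phys. Rev. Lett. \textbf{71}, 1665 (1993).
\bibitem{rabelo} R. Rabelo, Y. Z. Law and V. Scarani, Phys. Rev. Lett. \textbf{109}, 180401 (2012).
\bibitem{boschi} D. Boschi, S. Branca, F. De Martini and L. Hardy, Phys. Rev. Lett. \textbf{79}, 2755 (1997).
\bibitem{meng} H.-X. Meng {\it et al.}, Phys. Rev. A \textbf{98}, 062103 (2018).
\bibitem{kschen} K.-S. Chen, S. Mal, G. N. M. Tabia and Y.-C. Liang, Hardy-type paradoxes for an arbitrary symmetric bipartite Bell scenario, arXiv:2311.02045.
\bibitem{cabello} A. Cabello, Phys. Rev. Lett. \textbf{87}, 010403 (2001).
\bibitem{cinelli} C. Cinelli, M. Barbieri, R. Perris, P. Mataloni and F. De Martini, Phys. Rev. Lett. \textbf{95}, 240405 (2005).
\bibitem{chen} J.-L. Chen, A. Cabello, Z.-P. Xu, H.-Y. Su, C. Wu and L. C. Kwek, Phys. Rev. A \textbf{88}, 062116 (2013); arXiv:1308.4468.
\bibitem{cglmp} D. Collins, N. Gisin, N. Linden, S. Massar and S. Popescu, Phys. Rev. Lett. \textbf{88}, 040404 (2002).
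\bibitem{zg} S. Zohren and R. D. Gill, Phys. Rev. Lett. \textbf{100}, 120406 (2008).
\bibitem{zrgw} S. Zohren, P. Reska, R. D. Gill and W. Westra, A tight Tsirelson inequality for infinitely many outcomes, arXiv:1003.0616.
\bibitem{mv} L. Man\v{c}inska and T. Vidick, Unbounded entanglement in nonlocal games, arXiv:1402.4145.
\bibitem{zeitler} C. K. Zeitler, J. C. Chapman, E. Chitambar and P. G. Kwiat, Entanglement verification of hyperentangled photon pairs, arXiv:2207.09990.
\bibitem{denniston} R. H. F. Denniston, Some maximal arcs in finite projective planes, J. Combin. Theory \textbf{6}, 317 (1969).
\bibitem{wilkins} J. E. Wilkins, A note on skewness and kurtosis, Ann. Math. Statist. \textbf{15}, 333 (1944).
\bibitem{gk} I. C. Gohberg and M. G. Krein, {\it Theory and Applications of Volterra Operators in Hilbert Space} (American Mathematical Society, 1970).
\bibitem{stz} F. Sukochev, K. Tulenov and D. Zanin, J. Funct. Anal. \textbf{277}, 3513 (2019); corrigendum, arXiv:2004.13311.
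\end{thebibliography}

\end{document}
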